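\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Long-range interacting solitons: equations of motion, forces beyond the Coulomb law and a criterion for nonextensivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finite number of distant, slow solitons of the Klein-Gordon equation with degenerate minima obey Newton's equations with explicit power-law forces. In $D=2$, contrary to an earlier proposal, degenerate minima do not make the attraction between vortices decay more slowly than the Coulomb force. We give Ginzburg-Landau equations that do, with any decay exponent between $0$ and $1$. Finally, we determine the energy of a lattice of $N$ vortices at fixed density. It is at most extensive for every regular potential. For potentials that are singular at the vortex core we find a sharp criterion for nonextensivity, and we obtain the laws $N$, $N\ln N$ and $N^\nu$, for every $1<\nu<2$, with a single complex order parameter.
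\end{abstract}
\maketitle

\section{Introduction}

Local field equations can support solitons whose interaction follows a power of the distance \cite{GE,Mello}. Particles with a pair potential $r^{-\alpha}$ in $D$ dimensions have an energy of order $N$, $N\ln N$ or $N^{2-\alpha/D}$, according as $\alpha>D$, $\alpha=D$ or $\alpha<D$ \cite{JKT}. It is therefore natural to ask whether a gas of solitons can be nonextensive. Guerrero and Gonz\'alez \cite{GG} proposed, on heuristic grounds, that a minimum of the potential of order $2n$ has three effects: a force $d^{-2n/(n-1)}$ between kinks, a force $d^{-1/(n-1)}$ between vortices, and a nonextensive energy in a system with two complex order parameters.

The kinks have received the most attention. Manton \cite{Manton} and Christov {\it et al.} \cite{Christov} obtained the coefficient of the force from an accelerating-kink ansatz, which the latter authors tested numerically. Bethuel and Smets \cite{BS} proved the law of motion for the reaction-diffusion equation. For the wave equation, the rigorous laws of motion known to us \cite{JKL,JL} require nondegenerate minima, where the forces are exponentially small. In $D=2$ the logarithmic interaction of ordinary vortices is well understood \cite{BBH}. Cho and Vilenkin \cite{CV} found vortices whose energy grows as a power of a cutoff radius, in models that have no vacuum.

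In this paper we take up the three proposals of Ref.~\cite{GG} in turn. We derive the equations of motion of $N$ long-range kinks from the Klein-Gordon equation (Theorem 1). The other two effects do not occur in the models for which they were proposed, but we prove that they occur in other local models with the ordinary Laplacian (Theorems 2--5). The results in $D=2$ concern the static energy of vortices held at given points; we make no claim about their dynamics or their thermal distribution. Below, $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

\section{Degenerate Klein-Gordon equation}

We begin with classical finite-energy solutions of
\begin{equation}
\phi_{tt}+\gamma\phi_t-\phi_{xx}+U'(\phi)=0,\qquad
E=\int\left(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U\right)dx .
\label{kg}
\end{equation}
Here $U\ge0$ is smooth and has isolated zeros. Let $v_0,\dots,v_N$ be zeros such that $v_{j-1}$ and $v_j$ are adjacent. We assume that, for an integer $n\ge2$ and some $\lambda_j>0$,
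\[
U(v_j+z)=\tfrac12\lambda_j^2z^{2n}+O(z^{2n+1}),\qquad 1\le j<N .
\]
This covers $U=2\sin^{2n}(\phi/2)$ \cite{GG} and the pairs studied in Refs.~\cite{Manton,Christov}. Let $H'=\sqrt{2U}$. The $j$th soliton has sign $\epsilon_j={\rm sgn}(v_j-v_{j-1})$ and mass $M_j=|H(v_j)-H(v_{j-1})|$.

Put $k=1/(n-1)$ and $\omega=2k+1$. With $\pm$ the sign of $\epsilon_j\epsilon_{j+1}$, define
\begin{equation}
F_j(d)=\pm\frac1{2\lambda_j^{2k}}\left(\frac{2I_\pm}{d}\right)^{\frac{2n}{n-1}},\quad
I_+=\int_0^\infty\!\frac{ds}{\sqrt{s^{2n}+1}},\quad
I_-=\int_1^\infty\!\frac{ds}{\sqrt{s^{2n}-1}},
\label{force}
\end{equation}
and $F_0=F_N=0$. These coefficients agree with the predictions of Refs.~\cite{Manton,Christov}. For $a_1<\dots<a_N$ and $d_j=a_{j+1}-a_j$ let
\[
{\cal H}(a,p)=\sum_{j=1}^N\frac{p_j^2}{2M_j}+\sum_{j=1}^{N-1}\frac{d_jF_j(d_j)}{\omega}.
\]
The distances will be of order $L\to\infty$, and we set
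\[
x=Ly,\quad t=L^{1+\omega/2}\tau,\quad \gamma=\gamma_0L^{-1-\omega/2},\quad
{\cal E}=L^\omega\Big(E-\sum M_j\Big),
\]
with $\gamma_0\ge0$ fixed. A family of states $(\phi,\phi_t)$ {\it represents} $(a,p)$ if, as $L\to\infty$:

(i) $\phi(Ly)\to v_j$ locally uniformly on $(a_j,a_{j+1})$, where $a_0=-\infty$ and $a_{N+1}=\infty$;

(ii) $-L^{\omega/2}\int_{|x-La_j|<\delta L}\phi_t\phi_x\,dx\to p_j$ for all small $\delta>0$;

(iii) ${\cal E}\to{\cal H}(a,p)$.

We shall see that such states exist for every $(a,p)$, and that (iii) is the least energy compatible with (i) and (ii). Thus (iii) expresses the absence of radiation to leading order.

\begin{theorem}
Let $a(\tau)$, $p(\tau)$ solve
\begin{equation}
M_j\dot a_j=p_j,\qquad \dot p_j+\gamma_0p_j=F_{j-1}(d_{j-1})-F_j(d_j).
\label{newton}
\end{equation}
If a family of solutions of Eq.~(\ref{kg}) represents $(a(0),p(0))$ at $\tau=0$, then it represents $(a(\tau),p(\tau))$ at every $\tau>0$ before the first collision.
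\end{theorem}

The proof compares the energy of the field with that of the particles, as Jerrard and Lin did for vortices \cite{JerLin}. The singular profiles $w_*$ used below appear in Ref.~\cite{BS}. The difficulty here is that the field between the solitons is massless and does not relax. Its energy is of the same order as their kinetic energy, so we must show that it is not excited.

\subsection{Shape of the field}

Fix disjoint compact intervals $K_0<\dots<K_N$ of positive length. Fix $\delta_0>0$ smaller than half the distance from each $v_j$ to the other zeros of $U$. Call a state {\it separated} if ${\cal E}\le C$ and $|\phi(Ly)-v_j|\le\delta_0$ on each $K_j$. The estimates of this subsection are uniform over such states. They rest on Bogomolny's identity
\begin{equation}
\tfrac12\phi_x^2+U=\tfrac12\big(\phi_x\mp\sqrt{2U}\big)^2\pm\partial_xH(\phi).
\label{bog}
\end{equation}

Since $\int U\,dx\le C$, each $LK_j$ contains a point where $\phi=v_j+o(1)$. By (\ref{bog}) the total variation of $H(\phi)$ is at most $\sum M_j+o(1)$. Hence, up to $o(1)$, $\phi$ is monotone between consecutive such points and constant beyond the extreme ones. In particular its limits at $\mp\infty$ are $v_0$ and $v_N$.

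Choose $x_j$ between $LK_{j-1}$ and $LK_j$ with $\phi(x_j)=c_j:=(v_{j-1}+v_j)/2$. Monotonicity and $\int U\,dx\le C$ show that $\phi$ is within $o(1)$ of the corresponding vacuum outside the {\it cores} $|x-x_j|<\sqrt L$. Applying (\ref{bog}) to each core, we find that the energy outside the cores is $o(1)$ and that
\begin{equation}
\int_{\rm core}\big(\phi_x-\epsilon_j\sqrt{2U}\big)^2dx=o(1),\qquad
\int_{\rm core}\phi_x^2\,dx=M_j+o(1).
\label{core}
\end{equation}

In the gap $[x_j,x_{j+1}]$ put $\psi=|\phi-v_j|$, so that $\sqrt{2U}\asymp\psi^n$. Let $\mu=\psi(x_*)$ be the minimum of $\psi$ there, and $h\asymp\mu^{2n}$ the minimum of $U(\phi)$. Let $E_j$ be the static energy of the gap and $m_j=|H(c_j)-H(v_j)|+|H(c_{j+1})-H(v_j)|$. Using $\sqrt{2U}-\sqrt{2(U-h)}\le2h/\sqrt{2U}$ we get
\[
E_j\ge h(x_{j+1}-x_j)+\int\sqrt{2(U-h)}\,|\phi_x|\,dx\ge m_j+cL\mu^{2n}-C\mu^{n+1}.
\]
Thus $E_j-m_j\ge-CL^{-\omega}$ for every gap. We add these inequalities and the Bogomolny bounds for the two outer half-lines. Since ${\cal E}\le C$,
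\begin{equation}
\int\phi_t^2\,dx\le CL^{-\omega},\qquad E_j-m_j\le CL^{-\omega},\qquad \mu\le CL^{-k}.
\label{apriori}
\end{equation}

Now apply (\ref{bog}) on both sides of $x_*$. By (\ref{apriori}), the function $\xi=\psi_x+\sqrt{2U}$ satisfies $\int_{x_j}^{x_*}\xi^2dx\le CL^{-\omega}$. Its primitive $\Xi=\int_{x_j}^x\xi$ therefore obeys $|\Xi|\le A:=CL^{-k}$. The functions $f_\pm=\psi-\Xi\pm A$ satisfy $f_-\le\psi\le f_+$ and $f_\pm'=-\sqrt{2U}$. Hence $f_+'\ge-Cf_+^n$, and $f_-'\le-cf_-^n$ while $f_->0$. Integration gives, on $[x_j,x_*]$,
\[
c(1+x-x_j)^{-k}-2A\le\psi\le C(1+x-x_j)^{-k}+2A .
\]
In particular $x_*-x_j\ge cL$. The symmetric statements hold at $x_{j+1}$.

It follows that
\[
w(y)=L^k[\phi(Ly)-v_j]
\]
is bounded in $H^1$ away from the ends of the gap. Suppose that $x_j/L\to a_j$ for all $j$, let $\bar w$ be any locally uniform limit of $w$, and let $z$ be the distance to either end of $(a_j,a_{j+1})$. For small $z$ we have $|\bar w|\asymp z^{-k}$ and $\partial_z|\bar w|=-\lambda_j|\bar w|^n+\bar\xi$, with $\bar\xi\in L^2$. Integrating $\partial_z|\bar w|^{1-n}$ and using the Cauchy-Schwarz inequality, we obtain $|\bar w|^{1-n}=(n-1)\lambda_jz+o(z^{k+3/2})$. That is,
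\begin{equation}
|\bar w|=[(n-1)\lambda_jz]^{-k}+o(z^{1/2}).
\label{ends}
\end{equation}
The sign of $\bar w$ is $-\epsilon_j$ at the left end and $\epsilon_{j+1}$ at the right end.

\subsection{Interaction energy}

In the $j$th gap let $Y(w)=\frac12\lambda_j^2w^{2n}$. Let $w_*$ be the solution of $w_*''=Y'(w_*)$ that diverges at $a_j$ and $a_{j+1}$ with the signs just found. A quadrature shows that its first integral is precisely (\ref{force}):
\begin{equation}
\tfrac12w_*'^2-Y(w_*)=F_j(d_j).
\label{first}
\end{equation}
Hence $|w_*'|-\lambda_j|w_*|^n\to0$ at the ends, and $w_*$ also satisfies (\ref{ends}).

Put $\eta=w-w_*$ and $B=Y(w)-Y(w_*)-Y'(w_*)\eta\ge0$. For compact intervals $Z_j\subset(a_j,a_{j+1})$ define
\[
R_Z=\sum_j\int_{Z_j}\left(\tfrac12L^{2k+2}\phi_t^2+\tfrac12\eta_y^2+B\right)dy .
\]
We claim that every sequence of separated states satisfying (i) and (ii) obeys
\begin{equation}
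\limsup R_Z\le\limsup{\cal E}-{\cal H}(a,p).
\label{coercive}
\end{equation}

To see this, pass to a subsequence along which $R_Z$ tends to its upper limit and $w$ converges. By (\ref{core}), (\ref{apriori}) and the Cauchy-Schwarz inequality, the kinetic energy of the cores contributes at least $\sum p_j^2/2M_j+o(1)$ to ${\cal E}$. Cut the line at the points $a_j+\delta$ and $a_{j+1}-\delta$, $1\le j<N$, and use (\ref{bog}) on the pieces that contain the solitons. The static part of ${\cal E}$ is then at least $\sum_jJ_\delta(w)+o(1)$, where
\[
J_\delta(w)=\int_{a_j+\delta}^{a_{j+1}-\delta}\left[\tfrac12w_y^2+Y(w)\right]dy-\frac{\lambda_j}{n+1}\sum_{\rm ends}|w|^{n+1}.
\]
An integration by parts shows that $J_\delta(w)-J_\delta(w_*)$ equals $\int(\frac12\eta_y^2+B)\,dy$ plus end terms of the form
\[
\pm\big(|w_*'|-\lambda_j|w_*|^n\big)\eta+O\big(|w_*|^{n-1}\eta^2\big).
\]
These vanish when $L\to\infty$ and then $\delta\to0$, because (\ref{ends}) gives $\eta=o(\delta^{1/2})$ and $|w_*|^{n-1}=O(1/\delta)$.

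Finally, (\ref{first}) gives $J_\delta(w_*)\to S(F_j)-d_jF_j$, with
\[
S(F)=2\int_0^\infty\Big[\sqrt{(\lambda_j^2w^{2n}+2F)_+}-\lambda_jw^n\Big]dw .
\]
This function is positively homogeneous of degree $(n+1)/2n$, and $S'(F_j)=d_j$. Therefore $S(F_j)-d_jF_j=d_jF_j/\omega$, and (\ref{coercive}) follows.

The same computation produces states that represent $(a,p)$. Take $w=w_*$ between the cuts. Join and complete these pieces by exact solutions of $\phi_x=\epsilon_j\sqrt{2U}$, which displaces them by $O(\delta L)$. Put $\phi_t=-L^{-\omega/2}p_j\phi_x/M_j$ on the $j$th inserted piece and $\phi_t=0$ elsewhere. Then let $\delta\to0$ slowly with $L$, and smooth the result.

\subsection{Motion of the solitons}

We now prove Theorem 1. Let $K_j$ be the middle third of the $j$th initial gap, and let $K_0$, $K_N$ be unit intervals at unit distance from the extreme solitons. For $1\le j<N$ take a smooth $\beta_j\ge0$ of integral one, supported in the interior of $K_j$, and put $\beta_0=\beta_N=0$. Let $\chi_j'=\beta_{j-1}-\beta_j$, with $\chi_j=1$ near $a_j(0)$, and define
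\[
p_j^L=-L^{\omega/2}\int\chi_j(x/L)\,\phi_t\phi_x\,dx .
\]
While the state is separated, $p_j^L$ is bounded and equals the contribution of the $j$th core up to $o(1)$.

The integral of $H(\phi)\,dy$ between the midpoints of $K_{j-1}$ and $K_j$ equals ${\rm const}-\epsilon_jM_jx_j/L+o(1)$. By (\ref{core}) and (\ref{apriori}), its $\tau$ derivative is $-\epsilon_jp_j^L+o(1)$. Hence
\begin{equation}
M_j\,\frac{x_j(\tau)-x_j(0)}L=\int_0^\tau p_j^L\,d\tau'+o(1).
\label{pos}
\end{equation}
For a time $\tau_0>0$ independent of $L$, the cores therefore stay away from the intervals $LK_j$, on which $\phi=v_j+o(1)$. The energy does not increase. By continuity, the state remains separated on $[0,\tau_0]$.

The momentum balance of Eq.~(\ref{kg}) reads
\begin{equation}
\dot p_j^L+\gamma_0p_j^L=T_{j-1}^L-T_j^L,\qquad
T_j^L=\int\beta_j\left[\tfrac12L^{2k+2}\phi_t^2+\tfrac12w_y^2-Y(w)\right]dy+o(1),
\label{mom}
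\end{equation}
and the $T_j^L$ are bounded. Along a subsequence, $x_j/L$ and $p_j^L$ converge uniformly to Lipschitz functions, which we denote by $a_j$ and $p_j$, and $T_j^L$ converges weakly to a bounded $T_j$. Thus $M_j\dot a_j=p_j$ and $\dot p_j+\gamma_0p_j=T_{j-1}-T_j$. It remains to show that $T_j=F_j$.

Define the missing energy
\[
\Delta(\tau)={\cal H}(a(0),p(0))-{\cal H}(a(\tau),p(\tau))-\gamma_0\int_0^\tau\sum_j\frac{p_j^2}{M_j}\,d\tau' .
\]
We have $\dot{\cal E}=-\gamma_0L^\omega\int\phi_t^2dx\le-\gamma_0\sum p_j^2/M_j+o(1)$. So (\ref{coercive}) gives $\limsup R_Z(\tau)\le\Delta(\tau)$ for every $\tau$ and $Z$. In particular $\Delta\ge0$.

Let $Q=Y'(w)-Y'(w_*)-Y''(w_*)\eta$. By Taylor's formula and homogeneity,
\[
B\asymp\big(w_*^{2n-2}+\eta^{2n-2}\big)\eta^2,\qquad |Q|\le C(B+\eta^2).
\]
Since $w_*$ has at most one zero, Poincar\'e's inequality gives $\int_{Z_j}\eta^2dy\le CR_Z$. The constant is independent of $Z_j$ once $Z_j$ contains the middle half of the gap. Let $\bar\eta$ and $\bar Q$ be local weak limits of $\eta$ and $Q$ in the variables $(\tau,y)$. We integrate over short time intervals, use lower semicontinuity and Fatou's lemma ($R_Z$ is bounded), and let $Z_j$ exhaust the gap. This yields, for almost every $\tau$,
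\begin{equation}
\int_{a_j}^{a_{j+1}}\left(\bar\eta_y^2+w_*^{2n-2}\bar\eta^2+|\bar Q|\right)dy\le C\Delta .
\label{weak}
\end{equation}
As $w_*^{2n-2}\asymp z^{-2}$ near the ends, $\bar\eta$ vanishes there.

Estimate (\ref{weak}) gives only $\bar\eta=O(\sqrt\Delta)$, which is not enough. To improve it we use Eq.~(\ref{kg}), which inside the gap becomes
\[
L^{-\omega}(w_{\tau\tau}+\gamma_0w_\tau)=w_{yy}-Y'(w)+o(1).
\]
The left side tends to zero as a distribution. Hence $-\bar\eta_{yy}+Y''(w_*)\bar\eta=-\bar Q$ for almost every $\tau$. We test this equation with $\bar\eta\in H_0^1$, as Hardy's inequality permits. Since $Y''\ge0$, we get $\|\bar\eta_y\|_2^2\le\|\bar Q\|_1\|\bar\eta\|_\infty$, and so
\[
\|\bar\eta\|_{H^1}\le C\Delta .
\]

By (\ref{first}),
\[
\tfrac12w_y^2-Y(w)=F_j+\big[w_*'\eta_y-Y'(w_*)\eta\big]+\tfrac12\eta_y^2-B .
\]
Insert this in (\ref{mom}). The linear term converges weakly to the same expression in $\bar\eta$, and the other corrections are bounded by $CR_Z$. Thus $|T_j-F_j|\le C\Delta$ almost everywhere, and
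\[
\dot\Delta=-\sum_j\dot a_j\big[(T_{j-1}-F_{j-1})-(T_j-F_j)\big]\le C\Delta .
\]
Since $\Delta(0)=0$, Gronwall's lemma gives $\Delta\equiv0$. This proves (\ref{newton}) and, together with (\ref{coercive}), property (iii). The solution of (\ref{newton}) is unique, so the whole family converges. The time $\tau_0$ depends only on bounds for ${\cal E}$, $d_j$ and $1/d_j$. Finitely many repetitions therefore reach any time before the first collision. $\square$

\section{A Ginzburg-Landau equation with slowly decaying forces}

We turn to a complex field $u=\rho e^{i\theta}$ in $D=2$, with equation and energy density
\begin{equation}
u_t=\nabla^2u-2\frac{\partial V}{\partial\bar u},\qquad e=\tfrac12|\nabla u|^2+V(u).
\label{gl}
\end{equation}
The energy of vortices held at given points is the infimum of $\int e$ over admissible fields. These are continuous, locally Lipschitz away from the points, vanish only at the points, and have the prescribed winding numbers. Let $E(d)$ be this energy for charges $+1$ and $-1$ at distance $d$ in the plane.

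Consider first the potential $V=(1-\rho^2)^{2n}/4n$ of Ref.~\cite{GG}. Let $(r_\pm,\varphi_\pm)$ be polar coordinates about the two points, and take the usual trial field \cite{BBH}, $u=\min(1,r_+,r_-)\,e^{i(\varphi_+-\varphi_-)}$. Its phase gradient has modulus $d/(r_+r_-)$, so $E(d)\le C\ln d$ for large $d$, whatever the value of $n$. A force $d^{-1/(n-1)}$ with $n>2$ would make $E$ grow as $d^{(n-2)/(n-1)}$. It is therefore excluded. The argument applies to any continuous potential that vanishes on a circle about the origin.

To escape this bound we use vacua that do not surround the origin. For $m>1$ and $b\ge0$ let
\begin{equation}
V_b(u)=\frac{({\rm Re}\,u^2-b)^2}{(b+|u|^2)^{m+2}},\qquad \sigma=\frac2{m+1}\in(0,1).
\label{vb}
\end{equation}
For $b>0$ this potential is bounded and real analytic, and its vacua form a hyperbola.

\begin{theorem}
For the potential (\ref{vb}), $E(d)\asymp d^\sigma$ whenever $d^\sigma\ge b$, with constants depending only on $m$. For $b=0$, $E(d)=C_md^\sigma$ exactly, with $0<C_m<\infty$.
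\end{theorem}

{\it Proof.} The substitution $u(x)=d^{\sigma/2}v(x/d)$ multiplies the energy by $d^\sigma$ and replaces $b$ by $bd^{-\sigma}$. It suffices to show that $c\le E(1)\le C$ uniformly for $0\le b\le1$.

Fix an admissible $v$ that equals $1$ outside a disk and $r_\pm^{\sigma/2}e^{\pm i\varphi_\pm}$ near its zeros. Multiply it by a constant $e^{i\theta_b}$ with $\cos2\theta_b=b$. Then $e=0$ outside the disk. Inside, $V_b\le|v|^{-2m}$, which is integrable because $m\sigma<2$. This gives the upper bound.

For the lower bound, consider a circle of radius between $1/4$ and $1/2$ about one vortex. Its image winds around $0$, so it contains a point $u_0\ne0$ of the imaginary axis. If $|u_0|\ge1$, the image has length at least $1$, and the gradient energy on the circle is at least $c$. Otherwise put $\mu^2=b+|u_0|^2\le2$. In the disk $|u-u_0|\le\mu/4$ we have $b-{\rm Re}\,u^2\ge\mu^2/2$ and $b+|u|^2\le2\mu^2$, so $V_b\ge c\mu^{-2m}$. If the image stays in this disk, the potential energy on the circle is at least $c$. If it leaves, the energy is at least $\int\sqrt{2V_b}\,|du|\ge c\mu^{1-m}\ge c$. Integration over the radius completes the proof. $\square$

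For $b=0$ the force is exactly proportional to $d^{-(m-1)/(m+1)}$. For $b>0$ its average over $[d,Cd]$, with $C$ large, is of this order. Every exponent between the constant force and the Coulomb force occurs. The choice $m=n/(n-2)$ gives the law sought in Ref.~\cite{GG}.

The exponent $\sigma$ is the one found by Cho and Vilenkin \cite{CV} for the cutoff dependence of a single vacuumless vortex, and we took the decay $|u|^{-2m}$ from their work. In (\ref{vb}) there are true vacua, the pair energy needs no cutoff, and the lower bound holds for all fields.

\section{Nonextensivity}

Place a vortex of charge $+1$ at each of the $N\sim\pi R^2$ points of $\mathbb Z^2$ in the disk $|x|<R$. Let $E_N$ be the infimum of the energy in this disk, with no boundary condition. We take $N$ large throughout. Another lattice spacing $\ell$ amounts to multiplying $V$ by $\ell^2$.

If $V\ge0$ is continuous at the origin, multiplying an admissible field by a small constant shows that
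\[
0\le E_N\le V(0)\,\pi R^2 .
\]
This holds for any number of order parameters. Hence no regular potential $V(|\phi_1|,|\phi_2|)$, as envisaged in Ref.~\cite{GG}, gives a superextensive energy at fixed density. The field can always get rid of its winding by coming close to zero, and pair energies cannot be added.

What decides the question is the cost of small $\rho$. We therefore consider potentials $V(\rho)\ge0$ that are $C^1$ for $\rho>0$ and may diverge at $\rho=0$.

\begin{theorem}
Suppose that on some interval $(0,\rho_0]$, $\rho_0<1$, the potential is positive and nonincreasing, and $\rho^2V$ is nondecreasing. Then
\begin{equation}
E_N\asymp N\int_{e^{-N}}^{\rho_0}\sqrt{\frac{V(\rho)}{\ln(1/\rho)}}\;d\rho .
\label{criterion}
\end{equation}
In particular, the energy is extensive if and only if this integral converges at $\rho=0$.
\end{theorem}

\begin{theorem}
Suppose that $2m\rho^{2m}V(\rho)\to\Lambda\in(0,\infty)$ as $\rho\to0$, with $m>1$. Put $\sigma=2/(m+1)$ and $p=2-\sigma$. Then
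\begin{equation}
E_N=\left[\frac{2\pi^{p/2}\Lambda^{\sigma/2}}{p(p+2)}+o(1)\right]N^{2-\sigma/2}.
\label{sharp}
\end{equation}
\end{theorem}

For example, let $V$ have an ordinary vacuum at $\rho=1$ and, for small $\rho$, let
\[
V(\rho)=\begin{cases}\rho^{2-4/\alpha}&\text{if }0<\alpha<1,\\
\rho^{-2}\,[\ln(1/\rho)]^{1-\alpha}&\text{if }\alpha\ge1.\end{cases}
\]
The two theorems give
\begin{equation}
E_N\asymp\begin{cases}N&\text{if }\alpha>2,\\ N\ln N&\text{if }\alpha=2,\\ N^{2-\alpha/2}&\text{if }0<\alpha<2.\end{cases}
\label{three}
\end{equation}
These are the three regimes proposed in Ref.~\cite{GG}, with every exponent between $1$ and $2$, in a local equation for one order parameter. Here, however, $\alpha$ describes the core. It is not the exponent of a pair potential.

\subsection{Weak singularities}

The proof of Theorem 3 carries the winding to the boundary along a tree of thin channels. Dyadic trees and their critical exponent come from branched transport \cite{Xia}. Bethuel \cite{Bethuel} used the critical logarithm for lattices of singularities of Sobolev maps. Branched transport also arises, by a different mechanism, for the magnetic flux in superconductors \cite{CGOS}.

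Put $s=\ln(1/\rho)$, $s_0=\ln(1/\rho_0)$ and
\[
q(s)=\rho\sqrt{2V(\rho)},\qquad h(K)=\int_{s_0}^Kq(s)\,s^{-1/2}ds .
\]
The function $q$ is nonincreasing for $s\ge s_0$. For $s<s_0$ we redefine it to be $q(s_0)$. We must show that $E_N\asymp Nh(N)$.

{\it Upper bound.} For an integer $K$, let $\Gamma_K$ be the following loop in the $u$ plane. It runs radially from $\rho_0$ to $\rho_0e^{-|K|}$, turns $K$ times around the origin, and returns radially. Its length is bounded independently of $K$. Traversed at speed $\sqrt{2V}$, it therefore takes at most a fixed time. Let it rest at $\rho_0$ for the remainder of that time, and rescale the parameter to $[-1,1]$. Then
\begin{equation}
\int_{-1}^1\left[|\Gamma_K'|^2+V(|\Gamma_K|)\right]\le C\,[1+f(|K|)],\qquad f(K)=\int_0^Kq(s_0+s)\,ds .
\label{loop}
\end{equation}
Here we used $Kq(s_0+K)\le f(K)$. The function $f$ is increasing and concave, hence subadditive.

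Assign an integer flow $K_e$ to each oriented lattice edge $e$. The squares having the edges as diagonals tile the plane. In such a square use right-handed coordinates $0<X<1$ along the edge and $|X'|\le z:=\min(X,1-X)$ across it. Set
\[
u={\rm dist}(x,\mathbb Z^2)^{1/2}\;\Gamma_{K_e}(X'/z).
\]
This field is continuous and vanishes only at the sites. Its winding number at a site is the net outflow there.

In the square, ${\rm dist}(x,\mathbb Z^2)\asymp z$. Hence $|\nabla u|^2\le C(1+|\Gamma_{K_e}'|^2)/z$. Since $\rho^2V$ is nondecreasing, also $V(|u|)\le CV(|\Gamma_{K_e}|)/z$. The area element is $z\,dX\,d(X'/z)$, so by (\ref{loop}) the energy of the square is at most $C[1+f(|K_e|)]$.

Enclose the disk in a square of $4^J\le CN$ sites, and divide it dyadically. For each $i<J$ and each block of $4^i$ sites, send $4^i$ units from its lower left corner to that of its parent block. Use a path of at most $2^{i+1}$ edges. The net outflow is then $1$ at every site of the square except its lower left corner, which lies outside the disk. By subadditivity,
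\[
\sum_ef(|K_e|)\le CN\sum_{i<J}2^{-i}f(4^i)\le CN\int_0^{CN}q(s_0+s)\,s^{-1/2}ds\le CNh(N).
\]
The last step uses the monotonicity of $q$. Only $O(N)$ squares meet the disk, so $E_N\le CNh(N)$.

{\it Lower bound.} Let $u$ be admissible, with energy $E$, and put $s(x)=\ln(1/|u(x)|)$. Consider a circle of radius between $1/4$ and $1/2$ about a site. Either $|u|\le\rho_0$ on the whole circle, or its image has length at least $\rho_0$. In both cases its energy is at least $c$. Therefore $E\ge cN$.

Fix a large $t_0>s_0$ and a small $\varepsilon>0$. Let $t$ be the least number $\ge t_0$ for which the set $\{s>t\}$ has area at most $\varepsilon N$. We first show that
\begin{equation}
Nh(2t)\le CE .
\label{shallow}
\end{equation}
If $t=t_0$, this follows from $E\ge cN$. If $t>t_0$, the set $\{s\ge t\}$ has area at least $\varepsilon N$, so $E\ge\varepsilon NV(e^{-t})$. The two monotonicity assumptions give $q(s)\le e^{-s/2}\sqrt{2V(e^{-t})}$ for $s_0\le s\le2t$. Thus $h(2t)\le C\sqrt{V(e^{-t})}\le CV(e^{-t})$, which proves (\ref{shallow}). If $2t\ge N$ we are done.

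Otherwise, we claim that for $2t\le K\le N$
\begin{equation}
G(K):=\int_{\{s\le K\}}\frac{|\nabla u|}{|u|}\,d^2x\ge cN\sqrt K .
\label{G}
\end{equation}
Put $r=\sqrt K/8$. The domain contains at least $cN/K$ disjoint disks of radius $2r$. In each of them consider the concentric circles of radii between $r$ and $2r$. Each circle encloses at least $cK$ sites, because $t_0$ is large.

Suppose that such a circle avoids the sites and contains a point with $s\le t$. If $s\le K$ all along it, its winding contributes at least $cK$ to the line integral of $|\nabla u|/|u|$ over $\{s\le K\}$. If not, $s$ rises along it from $K/2$ to $K$, which contributes at least $K/2$.

The radii of all the circles have total measure at least $cN/r$. The circles contained in $\{s>t\}$ account for a measure of at most $\varepsilon N/(2\pi r)$. For small $\varepsilon$ this proves (\ref{G}).

Finally, $q(s)|\nabla u|/|u|\le e+C$ at every point. For $|u|\le\rho_0$ this follows from $\sqrt{2V}|\nabla u|\le e$, and elsewhere from the gradient term alone. Writing $q(s)=q(N)-\int_s^Nq'(K)\,dK$ for $s\le N$, we obtain
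\[
E+CN\ge q(N)G(N)-\int_{2t}^Nq'(K)G(K)\,dK\ge cN\,[h(N)-h(2t)],
\]
by (\ref{G}) and an integration by parts. Together with $E\ge cN$ and (\ref{shallow}), this gives $E\ge cNh(N)$. $\square$

\subsection{Strong singularities}

For a stronger singularity the optimal winding is spread over the whole disk. The proof of Theorem 4 uses the identity
\begin{equation}
\inf_{\rho>0}\left(\tfrac12\rho^2A^2+\frac{\Lambda}{2m}\rho^{-2m}\right)=\frac{\Lambda^{\sigma/2}}{p}A^p ,
\label{young}
\end{equation}
in which, for $A>0$, the infimum is attained at $\rho=(\Lambda/A^2)^{\sigma/4}$.

{\it Lower bound.} For any $\Lambda'<\Lambda$ we have $V\ge\Lambda'\rho^{-2m}/2m-C$, and so $e\ge\Lambda'^{\sigma/2}|\nabla\theta|^p/p-C$. The circle $|x|=r$ encloses $\pi r^2[1+o(1)]$ vortices. The mean of $|\nabla\theta|$ on it is thus at least $\pi r[1+o(1)]$. Since $p>1$, Jensen's inequality gives
\[
E_N\ge[1+o(1)]\,\frac{\Lambda'^{\sigma/2}}p\int_0^R(\pi r)^p\,2\pi r\,dr-CN .
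\]
Letting $\Lambda'\to\Lambda$ we obtain the constant in (\ref{sharp}).

{\it Upper bound.} Let $z={\rm dist}(x,\mathbb Z^2)$. Let ${\bf B}$ be the rotated gradient of the Green function of the unit torus, normalized so that ${\rm curl}\,{\bf B}=2\pi(\sum_{a\in\mathbb Z^2}\delta_a-1)$. It is periodic and $|{\bf B}|\le C/z$. The relation $\nabla\theta=\pi x^\perp+{\bf B}$ defines a single-valued $e^{i\theta}$ with the required windings. For small $\delta>0$ take
\[
\rho=\zeta\left(\frac{\Lambda}{1+\pi^2|x|^2}\right)^{\sigma/4},\qquad \zeta=\min(1,z/\delta)^{\sigma/2}.
\]
At fixed $\delta$, the integrals of $|\nabla\rho|^2$ and $\rho^2|{\bf B}|^2$ over a lattice cell are bounded. These terms contribute $O(N)$. By the Cauchy-Schwarz inequality, the cross term between ${\bf B}$ and $\pi x^\perp$ is $o(N^{2-\sigma/2})$.

For $\Lambda''>\Lambda$ we have $V\le\Lambda''\rho^{-2m}/2m+C$ on the range of $\rho$. The cell average of $\zeta^{-2m}$ is $1+O(\delta^2)$, because $m\sigma<2$. By (\ref{young}), the remaining terms contribute at most
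\[
\frac{\Lambda''}{\Lambda}\,\big[1+O(\delta^2)+o(1)\big]\,\frac{\Lambda^{\sigma/2}}p\int_{|x|<R}(1+\pi^2|x|^2)^{p/2}\,d^2x+CN .
\]
Let $N\to\infty$, and then $\delta\to0$ and $\Lambda''\to\Lambda$. $\square$

\subsection{A model with both effects}

We return to the potential (\ref{vb}). For $b>0$ it is regular, so its energy is eventually at most extensive. Nevertheless, it follows a nonextensive law over an arbitrarily wide range of $N$. For $b=0$ the range is unlimited.

\begin{theorem}
For the potential (\ref{vb}) and a lattice of spacing $\ell$,
\[
E_N\asymp\ell^\sigma N^{2-\sigma/2}\qquad\text{for large $N$ such that}\qquad (b\ell^{-\sigma})^{m-1}N^{3-\sigma}\le1,
\]
with constants depending only on $m$.
\end{theorem}

{\it Proof.} By the scaling used for Theorem 2 we may take $\ell=1$, and then $b\le1$. The upper bound follows from $V_b\le\rho^{-2m}$ and Theorem 4.

For the lower bound consider a circle $|x|=r$ with $R/2<r<R$. Its winding number is at least $cN$. Suppose first that $\rho^2\ge b/4$ along it. Then $V_b\ge c\,g(\theta)^2\rho^{-2m}$, with $g=\max(-\cos2\theta,0)$. By (\ref{young}), $e\ge c|g^{1/m}\nabla\theta|^p$. The line integral of $g^{1/m}|\nabla\theta|$ is at least $cN$. By H\"older's inequality, the energy on the circle is at least $cN^pr^{1-p}\ge cN^{(3-\sigma)/2}$.

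Suppose instead that $\rho^2<b/4$ at some point of the circle. In the disk $\rho^2\le b/2$ we have $V_b\ge cb^{-m}$. Whether the image stays in this disk or leaves it, the energy on the circle is at least $cb^{(1-m)/2}\ge cN^{(3-\sigma)/2}$, as in Theorem 2. Integration over $r$ supplies a factor $\sqrt N$. $\square$

Thus the single equation defined by (\ref{gl}) and (\ref{vb}) has both a force that decays more slowly than the Coulomb force and a nonextensive regime. A sum of pair energies of size $d^\sigma$ would suggest the exponent $2+\sigma/2$. The true exponent is $2-\sigma/2$, so the many-body energy of these defects cannot be inferred by adding pair interactions.

\end{document}
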